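\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title[Maximizers for Wave Strichartz Inequalities: A Short Proof]{A Short Proof of the Existence of Maximizers for the Strichartz Inequalities for the Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bulut's theorem that the Strichartz inequalities for the wave equation with data in $\dot H^s\times\dot H^{s-1}(\R^d)$, $d\geq3$, $s\geq1$, have maximizers. One elementary inequality is applied twice. Applied to the two halves of the data on either side of the median frequency, it produces a nonzero weak limit. Applied to this limit and the remainder, it gives strong convergence. No profile decomposition, refined Sobolev inequality, Rellich theorem or Brezis--Lieb lemma is needed.
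\end{abstract}
\maketitle

\section{INTRODUCTION}

This paper concerns complex valued solutions of the Cauchy problem
\begin{equation}\label{wave}
\left\{\begin{aligned}
\partial_{tt}u-\Delta u&=0\quad\text{on }\R\times\R^d,\\
(u(0),\partial_tu(0))&=f=(f_0,f_1)\in\HH^s:=\dot H^s\times\dot H^{s-1}(\R^d).
\end{aligned}\right.
\end{equation}
Write $u=Sf$. For suitable exponents, specified in Section 2, one has the Strichartz inequality \cite{Strichartz,GinibreVelo,KeelTao}
\begin{equation}\label{strichartz}
\norm{Sf}_{L^q_tL^r_x}\leq W\norm{f}_{\HH^s},\qquad W:=\sup_{\norm{f}_{\HH^s}=1}\norm{Sf}_{L^q_tL^r_x}.
\end{equation}
A \emph{maximizer} is a nonzero $f$ for which equality holds. A \emph{maximizing sequence} is a sequence of unit vectors $f_n\in\HH^s$ with $\norm{Sf_n}_{L^q_tL^r_x}\to W$.

Kunze \cite{Kunze} obtained the first existence result of this kind, for the Schr\"odinger equation on the line. For the wave equation, maximizers have been identified in a few cases, for instance by Foschi \cite{Foschi} and by Bez and Rogers \cite{BezRogers}. Existence for $d\geq3$, $s\geq1$ and general mixed norms is due to Bulut \cite{Bulut}. She extended the profile decomposition of Bahouri and G\'erard \cite{BahouriGerard} to higher dimensions, and then argued as Shao \cite{Shao} had done for the Schr\"odinger equation.

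The shortest approach known to us is that of Fanelli, Vega and Visciglia \cite{FVV}, who treat the case $q=r$ for a large class of propagators. They obtain a nonzero weak limit from G\'erard's theorem on the loss of compactness in the Sobolev embedding \cite{Gerard}, which rests on a refined Sobolev inequality. They next obtain convergence almost everywhere from Rellich's theorem, and conclude by Lieb's missing mass method \cite{Lieb} with the Brezis--Lieb lemma \cite{BrezisLieb}. The variant of that lemma needed when $q\neq r$ was proved by Frank and Sabin \cite{FrankSabin} in their work on the Airy equation.

In this paper we dispense with G\'erard's theorem, Rellich's theorem and the Brezis--Lieb lemma alike. Apart from the Strichartz estimates themselves, we use only basic integration theory and weak compactness in Hilbert space. We prove the following.

\begin{theorem}\label{compact}
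Let $d\geq2$ and $q,r\in(2,\infty)$ satisfy
\begin{equation}\label{strict}
\frac1q+\frac{d-1}{2r}<\frac{d-1}{4},
\end{equation}
and let $s=\frac d2-\frac1q-\frac dr$. Then every maximizing sequence for \eqref{strichartz} has a subsequence which, after dilations and space-time translations, converges in $\HH^s$ to a maximizer.
\end{theorem}

This contains the existence theorems of Bulut \cite[Theorems 1.2 and 1.4]{Bulut} in their full range.

\begin{theorem}[Bulut]\label{bulut}
Let $d\geq3$ and $s\geq1$. If $q,r\in(2,\infty)$ form a wave admissible pair satisfying the $\dot H^s$-scaling condition, then \eqref{strichartz} has a maximizer.
\end{theorem}

A refined inequality gives information about every large solution, but we need information only about nearly maximal ones, and this is much easier to obtain. Cut the data at the frequency which divides $\norm{f}_{\HH^s}^2$ in half. If the two resulting waves had disjoint supports, their sum would have norm at most $2^{1/B-1/2}W\norm{f}_{\HH^s}$, where $B=\min\{q,r\}>2$. For nearly maximal $f$ they must therefore overlap. This forces the low frequency wave to be large at some point, and translating that point to the origin gives a nonzero weak limit.

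Several of the underlying ideas are borrowed. Fixing the scale by prescribing the mass of a unit ball is a device of Lions \cite{Lions}, and Kunze \cite{Kunze} used concentration compactness on the Fourier side. The gain from halving the mass is familiar from the lemma of Christ and Kiselev \cite{ChristKiselev}. Christ and Shao \cite{ChristShao} used near maximality, together with a refined inequality, to localize frequencies. Bounding low frequencies in $L^\infty$ and high frequencies in a space with a smaller exponent is the standard way to prove refined Sobolev inequalities; see \cite[Appendix A]{Bulut}. For the Sobolev inequality itself, Dietze and Nam \cite{DietzeNam} gave a compactness proof that also avoids refinements. Finally, our last step is Lieb's missing mass argument, with the exponent $B$ as in \cite{Shao,Bulut,FrankSabin}. What we contribute is the reduction of the whole proof to Lemmas \ref{split} and \ref{high} below.

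\subsection*{Organization of the paper}
Section 2 fixes notation and records the Strichartz estimates, the frequency cutoffs and the symmetries. Section 3 contains the two lemmas and the proofs of both theorems.

\section{NOTATION AND PRELIMINARIES}

We write $a\wedge b=\min\{a,b\}$, $a\vee b=\max\{a,b\}$ and $a_+=a\vee0$. The Fourier transform in $x$ is normalized to be unitary. For $s<d/2$, the space $\HH^s$ is a Hilbert space with norm
\[
\norm{f}_{\HH^s}^2=\int_{\R^d}|\xi|^{2s}e_f(\xi)\,d\xi,\qquad e_f(\xi):=|\hat f_0(\xi)|^2+|\xi|^{-2}|\hat f_1(\xi)|^2,
\]
and the solution of \eqref{wave} is given by
\begin{equation}\label{formula}
\widehat{Sf}(t,\xi)=\cos(t|\xi|)\hat f_0(\xi)+\frac{\sin(t|\xi|)}{|\xi|}\hat f_1(\xi).
\end{equation}

\begin{definition}
A pair $q,r\in(2,\infty)$ is wave admissible if $\frac1q+\frac{d-1}{2r}\leq\frac{d-1}4$. It satisfies the $\dot H^s$-scaling condition if $\frac1q+\frac dr=\frac d2-s$.
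\end{definition}

The following lemma is the only result that we quote.

\begin{lemma}[Strichartz Estimates; \cite{GinibreVelo}, {\cite[Corollary 1.3]{KeelTao}}]\label{quoted}
Let $d\geq2$. If $q,r\in(2,\infty)$ form a wave admissible pair satisfying the $\dot H^s$-scaling condition, then $S$ is bounded from $\HH^s$ to $L^q_tL^r_x(\R\times\R^d)$.
\end{lemma}

From now on $d,q,r,s$ are as in Theorem \ref{compact}, so that $0<W<\infty$. We abbreviate
\[
\HH=\HH^s,\qquad X=L^q_tL^r_x,\qquad B=\min\{q,r\}>2,\qquad \gamma=\tfrac d2-s=\tfrac1q+\tfrac dr>0.
\]
Since $q,r<\infty$, the dominated convergence theorem holds in $X$: apply the usual one first in $x$ and then in $t$.

For $R>0$, let $P_R$ be the orthogonal projection of $\HH$ onto data with Fourier support in $\{|\xi|\leq R\}$, and let $Q_R=I-P_R$. By \eqref{formula} we have $|\widehat{Sf}(t,\xi)|^2\leq e_f(\xi)$. Fourier inversion and the Cauchy--Schwarz inequality then give
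\begin{equation}\label{low}
|SP_Rf(t,x)|\leq\Big(\int_{|\xi|\leq R}|\xi|^{-2s}\,d\xi\Big)^{1/2}\norm{f}_\HH,
\end{equation}
where the integral is finite because $s<d/2$. Thus $SP_Rf$ is a bounded continuous function, and $f\mapsto SP_Rf(t,x)$ is a bounded linear functional on $\HH$ for each $(t,x)$.

Given $\mu>0$ and $(t_0,x_0)\in\R\times\R^d$, let $Tf$ be the initial data of the solution $\mu^\gamma Sf(\mu t+t_0,\mu x+x_0)$. We call $T$ a \emph{dilation} if $(t_0,x_0)=0$, and a \emph{translation} if $\mu=1$. Translations commute with $P_R$. By \eqref{formula}, $e_{Tf}(\xi)=\mu^{2\gamma-2d}e_f(\xi/\mu)$, so changes of variables give
\begin{equation}\label{symmetry}
\norm{Tf}_\HH=\norm{f}_\HH,\qquad\norm{P_RTf}_\HH=\norm{P_{R/\mu}f}_\HH,\qquad\norm{STf}_X=\norm{Sf}_X.
\end{equation}
In particular, a maximizing sequence remains one when such operators are applied to its terms.

\section{MAXIMIZERS FOR THE $\dot H^s\times\dot H^{s-1}$-STRICHARTZ INEQUALITIES}

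\subsection{A Splitting Inequality}\ \\

We measure the overlap of two waves by their pointwise minimum.

\begin{lemma}\label{split}
For all $g,h\in\HH$,
\[
\norm{S(g+h)}_X\leq W\big(\norm{g}_\HH^B+\norm{h}_\HH^B\big)^{1/B}+\big\lVert\,|Sg|\wedge|Sh|\,\big\rVert_X.
\]
\end{lemma}

\begin{proof}
Put $F=|Sg|$ and $G=|Sh|$, so that $|S(g+h)|\leq F+G=(F\vee G)+(F\wedge G)$. Since $q/B,r/B\geq1$, the triangle inequality in $L_t^{q/B}L_x^{r/B}$ gives
\[
\norm{F\vee G}_X^B\leq\norm{F^B+G^B}_{L_t^{q/B}L_x^{r/B}}\leq\norm{F}_X^B+\norm{G}_X^B.
\]
Now apply \eqref{strichartz} to $g$ and to $h$.
\end{proof}

The next lemma says that a high frequency wave has little overlap with a bounded function.

\begin{lemma}\label{high}
There are $\theta\in(0,1)$ and $C>0$, depending only on $d,q,r$, such that for all $h\in\HH$, $R>0$ and $\lambda\geq0$,
\[
\big\lVert\,\lambda\wedge|SQ_Rh|\,\big\rVert_X\leq C(\lambda R^{-\gamma})^{1-\theta}\norm{h}_\HH^\theta.
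\]
\end{lemma}

\begin{proof}
By \eqref{strict}, we may fix $\theta<1$ so close to $1$ that $\theta q,\theta r>2$ and $(\theta q,\theta r)$ is wave admissible. This pair satisfies the $\dot H^\sigma$-scaling condition with $\sigma=\frac d2-\frac\gamma\theta<s$. By the inequality $\lambda\wedge a\leq\lambda^{1-\theta}a^\theta$ and Lemma \ref{quoted},
\[
\big\lVert\,\lambda\wedge|SQ_Rh|\,\big\rVert_X\leq\lambda^{1-\theta}\norm{SQ_Rh}_{L^{\theta q}_tL^{\theta r}_x}^\theta\leq C\lambda^{1-\theta}\norm{Q_Rh}_{\HH^\sigma}^\theta.
\]
Finally, $\norm{Q_Rh}_{\HH^\sigma}\leq R^{\sigma-s}\norm{h}_\HH$ and $\theta(\sigma-s)=-\gamma(1-\theta)$.
\end{proof}

\subsection{Existence of Maximizers}

\begin{proof}[Proof of Theorem \ref{compact}]
Let $(f_n)$ be a maximizing sequence.

\medskip
\noindent\underline{\bf Step 1}: (A nonzero weak limit)
The function $R\mapsto\norm{P_Rf_n}_\HH^2$ is continuous on $(0,\infty)$, with limits $0$ and $1$ at the endpoints, so it takes the value $\frac12$. By \eqref{symmetry}, after a dilation we have
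\[
\norm{P_1f_n}_\HH^2=\norm{Q_1f_n}_\HH^2=\tfrac12.
\]
Let $\lambda_n=\sup_{t,x}|SP_1f_n(t,x)|$, which is finite by \eqref{low}. Lemma \ref{split} with $g=P_1f_n$ and $h=Q_1f_n$, followed by Lemma \ref{high}, gives
\[
\norm{Sf_n}_X\leq2^{\frac1B-\frac12}W+\big\lVert\,\lambda_n\wedge|SQ_1f_n|\,\big\rVert_X\leq2^{\frac1B-\frac12}W+C\lambda_n^{1-\theta}.
\]
The left side tends to $W>0$, and $2^{\frac1B-\frac12}<1$. Hence $\liminf_n\lambda_n>0$.

After a translation we have $|SP_1f_n(0,0)|\geq\lambda_n/2$. Pass to a subsequence with $f_n\rightharpoonup f$ weakly in $\HH$. By \eqref{low}, $SP_1f(0,0)=\lim_nSP_1f_n(0,0)\neq0$. Therefore $a:=\norm{f}_\HH\in(0,1]$.

\medskip
\noindent\underline{\bf Step 2}: (Strong convergence)
Put $h_n=f_n-f$ and $F=|Sf|\in X$. Then $h_n\rightharpoonup0$ and $\norm{h_n}_\HH^2\to1-a^2$. We claim that
\begin{equation}\label{overlap}
\big\lVert F\wedge|Sh_n|\,\big\rVert_X\mathop{\longrightarrow}_{n\to\infty}0.
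\end{equation}
Fix $\lambda,R>0$. Since $|Sh_n|\leq|SP_Rh_n|+|SQ_Rh_n|$ and $F\leq(F-\lambda)_++\lambda$,
\[
F\wedge|Sh_n|\leq\big(F\wedge|SP_Rh_n|\big)+(F-\lambda)_++\big(\lambda\wedge|SQ_Rh_n|\big).
\]
By \eqref{low}, $SP_Rh_n\to0$ at every point, so the first term on the right tends to $0$ in $X$ by dominated convergence. Applying Lemma \ref{high} to the third term, we get
\[
\limsup_{n\to\infty}\big\lVert F\wedge|Sh_n|\,\big\rVert_X\leq\norm{(F-\lambda)_+}_X+C(\lambda R^{-\gamma})^{1-\theta}.
\]
Let $R\to\infty$ and then $\lambda\to\infty$. Dominated convergence gives \eqref{overlap}.

Now apply Lemma \ref{split} to $f_n=f+h_n$ and let $n\to\infty$. By \eqref{overlap},
\[
1\leq a^B+(1-a^2)^{B/2}.
\]
If $0<a<1$, then, as $B>2$, the right side is less than $a^2+(1-a^2)=1$. So $a=1$. It follows that $h_n\to0$ in $\HH$, and hence $\norm{Sf}_X=\lim_n\norm{Sf_n}_X=W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bulut}]
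By Theorem \ref{compact}, it suffices to check \eqref{strict}. If it failed, admissibility would give $\frac12-\frac1r=\frac{2}{(d-1)q}$. Since $d\geq3$ and $q>2$, we would have
\[
s=d\Big(\frac12-\frac1r\Big)-\frac1q=\frac{d+1}{d-1}\cdot\frac1q\leq\frac2q<1,
\]
contrary to the hypothesis $s\geq1$.
\end{proof}

\begin{remark}
The strict inequality \eqref{strict} was used only to choose $\theta$. The case of equality, which does not occur in Theorem \ref{bulut}, is different in nature. For $q=r=\frac{2(d+1)}{d-1}$ the Lorentz boosts are an additional noncompact symmetry, and existence of maximizers was proved by Ramos \cite{Ramos} using a refined Strichartz inequality.
\end{remark}

\end{document}
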